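# The Eilenberg–Watts theorem for C\*-categories by products of contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pander Maat proved that a unital C\*-functor between categories of Hilbert modules over C\*-categories is a tensor product functor if it is strongly continuous on bounded sets. We prove this in about a page, starting from the axioms of a Hilbert module. The contractions $v\mapsto v-m\langle m,v\rangle$ act trivially on the cokernel of the comparison map, and their products come strongly close to zero. The proof uses no compact operators, approximate units, matrices, direct sums or factorization theorems. The same contractions give a short proof of the accompanying Morita theorem.

## 1. The theorem and earlier proofs

Throughout, $\mathcal A$ and $\mathcal B$ are locally small C\*-categories. They need not be unital or small, and no countability is assumed. We write $\iota:\mathcal A\to\operatorname{Hilb}\mathcal A$ for the Yoneda functor. Definitions are recalled in Section 2.

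**Theorem 1** (Pander Maat [PM, §4.2]). *Let $F:\operatorname{Hilb}\mathcal A\to\operatorname{Hilb}\mathcal B$ be a unital C\*-functor that is strongly continuous on bounded subsets, and put $E=F\circ\iota$. Then there is a natural unitary isomorphism $-\bar\otimes_{\mathcal A}E\cong F$.*

### Earlier proofs

For rings, the theorem is due to Eilenberg and Watts. For C\*-algebras it is due to Blecher [B], who used operator spaces and asymptotic factorization through free modules. Muhly, Skeide and Solel [MSS] gave a shorter proof for C\*-algebras, based on a representation theorem for the algebra of adjointable operators. Henry [H] introduced small Hilbert modules over large C\*-categories and studied their category as a free cocompletion.

The proof of Theorem 1 in [PM] follows Blecher. It extends modules to the additive hull of $\mathcal A$. It then combines positivity of Gram matrices with a theorem of Brown on approximate units to factor identity operators asymptotically through finitely generated free modules. This reduces the theorem to representable modules, which are treated using the Cohen–Hewitt factorization theorem.

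The shortest argument I know that can be assembled from these sources combines the comparison map of [PM] with the surjectivity argument of [MSS, §1]. That argument applies $F$ to a bounded finite-rank approximate unit of the compact operators $\mathcal K(M)$. For modules over a C\*-category it needs four preliminary results:

1. the Cauchy–Schwarz inequality;
2. the fact that $\mathcal K(M)$ is a C\*-algebra;
3. the existence of a bounded approximate unit in a dense ideal of a C\*-algebra;
4. the nondegeneracy of the action of $\mathcal K(M)$ on $M$.

### What is new

Lemma 2 below replaces all four. Its first part is the usual computation proving Cauchy–Schwarz [L, Proposition 1.1], except that we keep the term that is normally discarded. That term shows that $v\mapsto v-m\langle m,v\rangle$ is a contraction when $\|m\|\le1$. Powers of this contraction make $m$ small, and products of such powers make any finite set of vectors small. This is all the approximation the theorem needs.

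From C\*-theory, the proof of Theorem 1 uses only the functional calculus of one positive element and the basic order properties, such as $0\le p\le q\Rightarrow\|p\|\le\|q\|$. Both are used only in the algebras $\mathcal A(x,x)$. We quote no theorem about Hilbert modules. In particular, we do not use that adjointable operators form a C\*-algebra or that $F$ is norm continuous. Even the positivity of the inner product on $M\bar\otimes_{\mathcal A}E$ comes out of the proof.

The comparison map is the classical one, also used in [PM]. The contractions are Hilbert module versions of the steps in Kaczmarz's method [K]; see [ABW] for that method in Hilbert C\*-modules. Passing from one vector to finitely many by taking products is a familiar device for approximate identities in normed algebras; compare [W]. The contribution here is to use these elementary devices in place of the theory of $\mathcal K(M)$.

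## 2. Definitions

The conventions are those of [PM]. A *C\*-category* has Banach spaces $\mathcal A(x,y)$ of morphisms $x\to y$, an associative bilinear composition with $\|ab\|\le\|a\|\|b\|$, and a conjugate-linear involution reversing arrows. Every morphism satisfies $\|a^*a\|=\|a\|^2$ and $a^*a\ge0$. A *C\*-functor* is linear and preserves composition and the involution. It is *unital* if it preserves identities.

A *Hilbert $\mathcal A$-module* $M$ consists of vector spaces $M(x)$, an associative bilinear action $M(x)\times\mathcal A(w,x)\to M(w)$, and inner products $M(x)\times M(y)\to\mathcal A(y,x)$. The inner products are linear in the second variable and satisfy
$$\langle m,n\rangle^*=\langle n,m\rangle,\qquad \langle m,na\rangle=\langle m,n\rangle a,\qquad \langle m,m\rangle\ge0 .$$
Each $M(x)$ must be a Banach space under $\|m\|=\|\langle m,m\rangle\|^{1/2}$. A *vector* of $M$ is an element of some $M(x)$. The module is *small* if a set of vectors generates it as a closed submodule.

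The objects of $\operatorname{Hilb}\mathcal A$ are the small modules. Its morphisms $T\in\mathcal L(M,N)$ are the bounded adjointable module maps. The *strong topology* on $\mathcal L(M,N)$ is given by the seminorms $T\mapsto\|Tv\|$ and $T\mapsto\|T^*w\|$.

The *representable module* $h_x$ has $h_x(w)=\mathcal A(w,x)$ and $\langle a,b\rangle=a^*b$. The functor $\iota$ sends $x$ to $h_x$ and $a$ to left multiplication by $a$.

Let $E:\mathcal A\to\operatorname{Hilb}\mathcal B$ be a C\*-functor. The space $(M\otimes_{\mathcal A}E)(z)$ is spanned by symbols $m\otimes e$, where $m\in M(x)$, $e\in E(x)(z)$ and $x$ varies. The relations are bilinearity and $ma\otimes e=m\otimes E(a)e$. The *tensor product* $M\bar\otimes_{\mathcal A}E$ is the separated completion for the form
$$\langle m\otimes e,\;n\otimes e'\rangle=\langle e,\;E(\langle m,n\rangle)e'\rangle. \tag{1}$$
The category $\mathcal B$ acts on the second factor, and an operator $T\in\mathcal L(M,N)$ acts as $T\otimes1$.

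We use one notational convention. If $a\in\mathcal A(x,x)$ is positive and $\varphi$ is continuous, then $\varphi(a)b$ means $\varphi(0)b+(\varphi-\varphi(0))(a)\,b$, and similarly for $m\varphi(a)$. So expressions such as $(1-a)^{1/2}b$ need no unit.

## 3. Proof of Theorem 1

For $m\in M(x)$ define module maps
$$|m\rangle:h_x\to M,\quad a\mapsto ma,\qquad\qquad \langle m|:M\to h_x,\quad v\mapsto\langle m,v\rangle .$$
They are adjoint to each other, since $\langle ma,v\rangle=a^*\langle m,v\rangle$. The first is bounded, since $\|ma\|^2=\|a^*\langle m,m\rangle a\|\le\|m\|^2\|a\|^2$. The second is bounded by part (i) of the lemma below and scaling. Directly from the definitions,
$$\langle m|\circ|n\rangle=\iota(\langle m,n\rangle),\qquad |ma\rangle=|m\rangle\,\iota(a),\qquad |Tm\rangle=T\,|m\rangle. \tag{2}$$

For each vector $m$ with $\|m\|\le1$, put
$$g_m=1-|m\rangle\langle m| .$$
Let $G_M$ be the set of finite products of these maps, including the empty product. Each $g_m$ is self-adjoint, so $G_M$ is closed under adjoints.

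**Lemma 2.**

(i) *If $\|m\|\le1$, then $\|g_mv\|\le\|v\|$ and $\|\langle m,v\rangle\|\le\|v\|$ for every vector $v$.*

(ii) *The zero operator lies in the strong closure of $G_M$.*

*Proof.* (i) Put $a=\langle m,m\rangle$ and $b=\langle m,v\rangle$. Then $0\le a\le1$ and $g_mv=v-mb$. With $c=(1-a)^{1/2}b$, expanding gives
$$\langle g_mv,g_mv\rangle+b^*b\;=\;\langle v,v\rangle-b^*b+b^*ab\;=\;\langle v,v\rangle-c^*c\;\le\;\langle v,v\rangle .$$
Both terms on the left are positive, so each has norm at most $\|v\|^2$.

(ii) With $m$ and $a$ as above, we have $g_m^km=m(1-a)^k$. Hence
$$\|g_m^km\|^2=\|a(1-a)^{2k}\|\le\max_{0\le t\le1}t(1-t)^{2k}\longrightarrow0\qquad(k\to\infty). \tag{3}$$
By scaling, any one vector can be made arbitrarily small by an element of $G_M$.

Now let vectors $v_1,\dots,v_r$ and $\delta>0$ be given. By induction on $r$, choose $g'\in G_M$ with $\|g'v_i\|<\delta$ for $i<r$. Then choose $g''\in G_M$ with $\|g''(g'v_r)\|<\delta$. Since $g''$ is a contraction, $g=g''g'$ satisfies $\|gv_i\|<\delta$ for all $i$. The element $g^*g\in G_M$ satisfies the same inequalities and is self-adjoint. So $G_M$ meets every strong neighbourhood of $0$. ∎

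*Proof of Theorem 1.* For $m\in M(x)$, the operator $F(|m\rangle)$ maps $E(x)=F(h_x)$ to $F(M)$. Define
$$\psi_M:M\otimes_{\mathcal A}E\to F(M),\qquad \psi_M(m\otimes e)=F(|m\rangle)\,e .$$
This is a well-defined $\mathcal B$-module map by the second identity in (2). It is natural in $M$ by the third. By the first,
$$\big\langle F(|m\rangle)e,\;F(|n\rangle)e'\big\rangle=\big\langle e,\;F(\langle m|\circ|n\rangle)e'\big\rangle=\big\langle e,\;E(\langle m,n\rangle)e'\big\rangle .$$
Thus the form (1) is the pullback along $\psi_M$ of the inner product of $F(M)$. In particular it is positive, and $\psi_M$ identifies $M\bar\otimes_{\mathcal A}E$ with the closure of the range of $\psi_M$. Under this identification, $T\otimes1$ is the restriction of $F(T)$.

It remains to show that, for each object $z$ of $\mathcal B$, the range $R\subseteq F(M)(z)$ of $\psi_M$ is dense. Since $F$ is unital, every $f\in F(M)(z)$ satisfies
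$$F(g_m)f=f-\psi_M\big(m\otimes F(\langle m|)f\big)\in f+R .$$
Applying this repeatedly gives $F(g)f\in f+R$ for all $g\in G_M$. The functor $F$ is strongly continuous on the bounded set $G_M\cup\{0\}$, so Lemma 2(ii) yields
$$\operatorname{dist}(f,R)\le\inf_{g\in G_M}\|F(g)f\|=0 .$$

Hence $\psi_M:M\bar\otimes_{\mathcal A}E\to F(M)$ is bijective and preserves inner products. Its inverse is therefore its adjoint, and it is unitary. ∎

This completes the proof of the main theorem. The remaining sections contain consequences of the method.

## 4. Two remarks

**Subcategories.** The proof for $M$ involves only $M$ and the representable modules. So Theorem 1 holds, with the same proof, for a functor defined on any full subcategory of $\operatorname{Hilb}\mathcal A$ that contains the representables. The subcategory need not have direct sums.

**Asymptotic factorization.** The approximation theorem on which [PM] bases its proof [PM, §3.4] also follows from Lemma 2. For $\|m\|\le1$, put $u=m(2-\langle m,m\rangle)^{1/2}$. Then $1-g_m^2=|u\rangle\langle u|$, so
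$$1-(g_mg)^*(g_mg)=(1-g^*g)+|g^*u\rangle\langle g^*u| .$$
By induction, every $g\in G_M$ satisfies
$$1-g^*g=\sum_{i=1}^r|u_i\rangle\langle u_i|=\phi\phi^*$$
for some vectors $u_i\in M(x_i)$, where $\phi=(|u_1\rangle,\dots,|u_r\rangle):\bigoplus_ih_{x_i}\to M$. By Lemma 2, a net of these operators $\phi\phi^*$ converges strongly to $1_M$.

## 5. Application: the Morita theorem

In this section only, we use compact operators and the following basic facts from [M]: $\operatorname{Hilb}\mathcal A$ is a C\*-category, C\*-functors are contractive, and faithful C\*-functors are isometric.

The space $\mathcal K(M,N)$ of *compact operators* is the closed span of the operators $|n\rangle\langle m|$. By (2), the compact operators form a \*-ideal. In particular, $1-g$ is compact for every $g\in G_N$. We record three consequences of Section 3.

**(C1)** Let $T\in\mathcal L(M,N)$. If $T$ is compact, then $\|S_\lambda T\|\to0$ for every bounded net $S_\lambda\in\mathcal L(N,N)$ tending strongly to $0$. This follows from $\|S_\lambda|n\rangle\langle m|\|\le\|S_\lambda n\|\|m\|$. Conversely, if $\|g_\lambda T\|\to0$ for some net in $G_N$, then $T=\lim(1-g_\lambda)T$ is compact.

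**(C2)** Every $v\in N(x)$ lies in the closure of $\mathcal K(N,N)v$ and in the closure of $v\,\mathcal A(x,x)$. Indeed, if $\|v\|\le1$, then (3) shows that $v$ is the limit of
$$(1-g_v^k)v=v\big(1-(1-\langle v,v\rangle)^k\big).$$
In particular, $v\mapsto|v\rangle$ is injective. Applied to representable modules, this shows that $\iota$ is faithful. It also shows, using adjoints, that $\mathcal A(x,y)\mathcal A(x,x)$ and $\mathcal A(y,y)\mathcal A(x,y)$ are dense in $\mathcal A(x,y)$.

**(C3)** We have $\mathcal K(h_x,h_y)=\iota(\mathcal A(x,y))$. Indeed, $|b\rangle\langle a|=\iota(ba^*)$, such products are dense by (C2), and $\iota$ is isometric.

**Theorem 3** ([PM, §4.3]). *Let $F$ and $E$ be as in Theorem 1. Then $F$ is an equivalence if and only if both of the following hold:*

(a) *the inner products of the modules $E(x)$ span a dense subspace of every hom-space of $\mathcal B$;*

(b) *$E$ maps every $\mathcal A(x,x')$ bijectively onto $\mathcal K(E(x),E(x'))$.*

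No continuity is assumed of a quasi-inverse of $F$.

*Proof.* **Necessity.** Suppose that $F$ is an equivalence. Then $F$ is isometric and $E$ is faithful.

Suppose that $T\in\mathcal L(M,N)$ and $F(T)$ is compact. Take a net $g_\lambda\in G_N$ tending strongly to $0$. By (C1),
$$\|g_\lambda T\|=\|F(g_\lambda)F(T)\|\to0,$$
so $T$ is compact. Since $F$ is a full functor, (C3) now shows that every compact operator $E(x)\to E(x')$ has the form $E(a)$.

Next we show that every $E(a)$ is compact. Fix $x$, and let $M\subseteq h_x$ be the closed submodule generated by the set
$$I=\{a\in\mathcal A(x,x):E(a)\text{ is compact}\}.$$
Then $E(b)$ is compact for every vector $b$ of $M$, so it suffices to show that $M=h_x$. Write $|b\rangle_M$ for the operator $|b\rangle$ with codomain $M$, and consider the assignment
$$F(|b\rangle_M)e\longmapsto E(b)e .$$
It preserves inner products. By Theorem 1 its domain spans a dense submodule of $F(M)$. Its range is dense in $E(x)$ by (C2), because $E(I)=\mathcal K(E(x),E(x))$. So it extends to a unitary $F(M)\to F(h_x)$.

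Since $F$ is fully faithful, this unitary is $F(V)$ for a unitary $V:M\to h_x$. Then $F(|Vb\rangle)=F(V)F(|b\rangle_M)=F(\iota(b))$, whence $Vb=b$. As $V$ is onto, $M=h_x$. This proves (b).

Each representable $\mathcal B$-module $h_z$ is isomorphic to some $F(M)\cong M\bar\otimes_{\mathcal A}E$. Replacing an isomorphism $T$ by $T(T^*T)^{-1/2}$ makes it unitary. By (1), all inner products $b^*c$ of $h_z$ then lie in the closed span described in (a). These products are dense by (C2), which proves (a).

**Sufficiency.** Assume (a) and (b). For $N\in\operatorname{Hilb}\mathcal B$, define a Hilbert $\mathcal A$-module $Q(N)$ by
$$Q(N)(x)=\mathcal K(E(x),N),\qquad S\cdot a=S\,E(a),\qquad\langle S,S'\rangle=E^{-1}(S^*S').$$
Its norm is the operator norm. Let $Q$ act on operators by composition. The vectors $Se$, with $S\in Q(N)(x)$ and $e$ a vector of $E(x)$, include all vectors $n\langle e',e\rangle$. So they span a dense submodule of $N$, by (a) and (C2).

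We check that $Q(N)$ is small. Since $N$ is small, there is a set $\Sigma$ of vectors of $Q(N)$ such that the vectors $Se$ with $S\in\Sigma$ generate $N$. Let $P\subseteq Q(N)$ be the closed submodule generated by $\Sigma$. Consider the vectors $n$ of $N$ such that every operator $|n\rangle\langle e'|$ lies in $P$. They form a closed submodule, since $|nb\rangle\langle e'|=|n\rangle\langle e'b^*|$. They include each $Se$ with $S\in\Sigma$, since
$$|Se\rangle\langle e'|=S\cdot E^{-1}(|e\rangle\langle e'|). \tag{4}$$
So they exhaust $N$, and $P=Q(N)$.

The map $S\otimes e\mapsto Se$ preserves inner products and has dense range. Theorem 1 therefore gives natural unitaries
$$FQ(N)\cong Q(N)\bar\otimes_{\mathcal A}E\cong N.$$

Finally, consider the map $M\to QF(M)$ given by $m\mapsto F(|m\rangle)$. The operator $F(|m\rangle)$ is compact, because by (C2) it is a limit of operators $F(|m\rangle)E(a)$. By (2), this is a natural module map that preserves inner products. By (4), its range contains all operators $|f\rangle\langle e'|$ with $f=F(|m\rangle)e$. These span a dense submodule of $QF(M)$ by Theorem 1. So the map is unitary, and $Q$ is quasi-inverse to $F$. ∎

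The statement in [PM] has one further condition, *left smallness*: for each $z$, the left module $x\mapsto E(x)(z)$ is generated by a set. This follows from (a) and (b). Choose a set of pairs $e_j,f_j\in E(x_j)(z)$ whose inner products span a dense subspace of $\mathcal B(z,z)$. By (C2), every $v\in E(x)(z)$ lies in the closed span of the vectors $v\langle e_j,f_j\rangle=(|v\rangle\langle e_j|)f_j$. By (b), the $f_j$ therefore generate the left module.
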